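# The Dantzig Selector: Exact Risk and Asymptotic Normality in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the Dantzig selector for i.i.d. Gaussian designs when the number of features is proportional to the sample size. The primal and dual solutions jointly follow a two-dimensional thresholding rule, whose six parameters are the unique solution of an explicit system. Two consequences follow. First, the estimator can be debiased to asymptotic normality by a correction that involves the dual solution. Second, at every sparsity level below the Donoho–Tanner threshold, the optimally tuned Dantzig selector has a strictly larger worst-case risk than the optimally tuned Lasso. This answers, in the worst-case sense, a question raised in the 2007 discussion of the paper of Candès and Tao. The proofs build on the second-order Stein argument that Tan and Bellec developed for multinomial logistic regression.

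## 1. Introduction

The Lasso and the Dantzig selector of Candès and Tao (2007a) are the two classical convex estimators for sparse linear regression. The question of which is more accurate is as old as the second of them: Candès and Tao (2007b) single it out as one of the two recurring themes in the published discussion of their paper. Error bounds with unspecified constants cannot decide it. One needs the exact risk of both estimators, and so far this has been available only for the Lasso.

Throughout, we observe $X\in\mathbb R^{n\times p}$ with i.i.d. $N(0,1/n)$ entries and $y=X\beta^*+w$, where the noise has level $\sigma$. We let $n/p\to\delta\in(0,\infty)$, and the empirical distribution of the entries of $\beta^*$ tends to the law $\Pi$ of a random variable $B$.

**The case of the Lasso.** Let $Z\sim N(0,1)$ be independent of $B$. Bayati and Montanari (2012) proved that the coordinates of the minimizer of $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_1$ behave like $\mathrm{soft}(B+\tau Z;\theta)$, where
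$$
\tau^2=\sigma^2+\delta^{-1}\mathbb E\big(\mathrm{soft}(B+\tau Z;\theta)-B\big)^2,\qquad 
\lambda=\theta\big(1-\delta^{-1}\mathbb P(|B+\tau Z|>\theta)\big).\tag{1.1}
$$
Write $\mathcal R_{\rm L}(\lambda,\Pi)$ for the limiting squared error per coordinate. For $\rho\in(0,1)$, let $\mathcal F_\rho$ be the set of laws with finite variance and $\mathbb P(B\ne0)\le\rho$, and put
$$
\Psi(x)=\rho x^2+2(1-\rho)x_+^2,\qquad M(\rho)=\min_{\alpha\in\mathbb R}\mathbb E\Psi(Z-\alpha).
$$
The curve $M(\rho)=\delta$ is the Donoho–Tanner threshold. Donoho, Maleki and Montanari (2011, Proposition 3.1) showed that (1.1) implies
$$
\sup_{\Pi\in\mathcal F_\rho}\ \inf_{\lambda>0}\mathcal R_{\rm L}(\lambda,\Pi)=\frac{\sigma^2M(\rho)}{1-M(\rho)/\delta}\qquad\text{for }M(\rho)<\delta<1.\tag{1.2}
$$
The Lasso also becomes asymptotically normal after a degrees-of-freedom correction (Javanmard and Montanari, 2014; Miolane and Montanari, 2021; Celentano, Montanari and Wei, 2023; Bellec and Zhang, 2023).

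**The Dantzig selector.** Bickel, Ritov and Tsybakov (2009) proved error bounds of the same order for the two estimators. Meinshausen, Rocha and Yu (2007) and James, Radchenko and Lv (2009) gave conditions under which they coincide. Dicker and Lin (2012) found the limit law of the Dantzig selector for fixed $p$.

Efron, Hastie and Tibshirani (2007) compared the two by simulation and found the Lasso more accurate for sparse signals with $n<p$. They also noticed that the Dantzig selector can omit a variable whose correlation with the residual is maximal, while selecting one whose correlation is smaller. We know of no analogue of (1.1), rigorous or heuristic, for this estimator.

The obstacle is that its Lagrangian contains $\langle Xv,X\beta\rangle$, so the design multiplies both the minimized and the maximized variable. The convex Gaussian min-max theorem (Thrampoulidis, Abbasi and Hassibi, 2018) requires a single bilinear term $u^TX\beta$. Recent work on sequences of saddle problems (Celentano, Cheng, Pananjady and Verchand, 2025) and of linear programs (Zhang and Li, 2026) also relies on that comparison. Moreover, the Dantzig selector is a linear program, so no curvature is available to control its solution.

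**Notation.** The norm $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $X_j$ for a column of $X$ and $X_S$ for a set of columns. For a matrix $U$ with two columns, $U_j\in\mathbb R^2$ is its $j$-th row, written as a column. We set $\mathrm{soft}(x;\theta)=\mathrm{sign}(x)(|x|-\theta)_+$ and $\mathrm{clip}(x;\theta)=x-\mathrm{soft}(x;\theta)$. The notation $x_j\rightsquigarrow\bar x$ means that the empirical distribution of the $x_j$ converges in probability to the law of $\bar x$ in the Wasserstein distance $\mathcal W_2$. "W.h.p." means with probability tending to one.

### 1.1. The primal and dual programs

For $\lambda>0$, the Dantzig selector and its dual are
$$
\hat\beta\in\arg\min\{\|\beta\|_1:\|X^T(y-X\beta)\|_\infty\le\lambda\},
$$
$$
\hat v\in\arg\max\{y^TXv-\lambda\|v\|_1:\|X^TXv\|_\infty\le1\}.
$$
Both have solutions, since any least squares fit is primal feasible. With $\hat r=y-X\hat\beta$, every optimal pair satisfies
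$$
\hat k:=X^T\hat r/\lambda\in\partial\|\hat v\|_1,\qquad \hat g:=X^TX\hat v\in\partial\|\hat\beta\|_1.\tag{1.3}
$$
We write $\hat R=(\hat r,X\hat v)\in\mathbb R^{n\times2}$.

### 1.2. A two-dimensional thresholding rule

For $a,b,c\ge0$ let
$$
\Gamma=\Gamma(a,b,c)=\begin{pmatrix}a&-c\\ b&a\end{pmatrix},\qquad d=\det\Gamma=a^2+bc.
$$
Suppose $b,c>0$. Given $z\in\mathbb R^2$, consider the relations
$$
z_1=\lambda k+a\beta+cv,\qquad z_2=g+b\beta-av,\qquad k\in\partial|v|,\quad g\in\partial|\beta|.\tag{1.4}
$$
They describe the saddle point of the strongly convex-concave function
$$|\beta|+\tfrac b2\beta^2-a\beta v-\tfrac c2v^2-\lambda|v|+z_1v-z_2\beta.$$
Hence they have a unique solution $(\beta,v,k,g)=\mathsf S_\Gamma(z)$, which is Lipschitz in $z$ and continuous in $(a,b,c)$.

The signs of $(\beta,v)$ divide the plane into nine convex regions:

- the box $[-\lambda,\lambda]\times[-1,1]$, where $\beta=v=0$;
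- two half-strips attached to its horizontal sides, with directions $\pm(a,b)$, where only $\beta$ is nonzero;
- two half-strips attached to its vertical sides, with directions $\pm(c,-a)$, where only $v$ is nonzero;
- four cones at its corners.

In the coordinates $t=\Gamma^{-1}z$, the equations in (1.4) become
$$
v=\mathrm{soft}\Big(\frac{ag}d-t_2;\frac{b\lambda}d\Big),\qquad 
\beta=t_1-\frac{cg+a\,\mathrm{clip}((ag-dt_2)/b;\lambda)}d.\tag{1.5}
$$
Taking $g=\pm1$ gives
$$
\beta=(t_1-\theta(t_2))_+-(-t_1-\theta(-t_2))_+,\qquad 
\theta(x)=\frac{c+a\,\mathrm{clip}((a-dx)/b;\lambda)}d.\tag{1.6}
$$
So $\beta$ is a soft-thresholding of $t_1$ at levels that depend on $t_2$.

This paper makes three contributions: (i) it proves that $\mathsf S_\Gamma$ describes the Dantzig selector exactly; (ii) it derives an asymptotically normal pivot; (iii) it proves that the worst-case risk strictly exceeds (1.2).

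The method comes from Tan and Bellec (2023). They deduce from the optimality conditions that a matrix of residuals is Lipschitz in the design. Its Jacobian has low rank, so a typical column of $X$ has little influence on it. A second-order Stein formula then writes the correlation with that column as a Gaussian vector plus a matrix-valued correction. We observe that this argument needs only monotone optimality conditions, not a loss function. It therefore applies to the two-column matrix $\hat R$ once the program is regularized. A separate geometric argument removes the regularization.

## 2. Main results: limit law, asymptotic normality and worst-case risk

**Assumption 2.1.** The entries of $X$ are i.i.d. $N(0,1/n)$ and $n/p\to\delta\in(0,\infty)$. The parameter $\lambda>0$ is fixed.

**Assumption 2.2.** The vector $\beta^*$ is deterministic and $\beta_j^*\rightsquigarrow B$, with $\mathbb EB^2<\infty$. The noise is independent of $X$, and $\|w\|^2/n\to\sigma^2>0$ in probability.

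Neither sparsity nor Gaussian noise is assumed. Given $a,b,c>0$ and a $2\times2$ matrix $\Theta\succ0$, let $\eta\sim N(0,\Theta)$ be independent of $B$ and set
$$
z=\Gamma(Be_1+\eta),\qquad(\bar\beta,\bar v,\bar k,\bar g)=\mathsf S_\Gamma(z),\qquad \bar u=(B-\bar\beta,\ \bar v)^T.
$$
The counterpart of (1.1) is
$$
\begin{cases}
\Theta=\sigma^2e_1e_1^T+\delta^{-1}\mathbb E[\bar u\bar u^T],\\
\mathbb P(\bar\beta\ne0)=\delta(1-a),\\
\mathbb P(\bar\beta\ne0,\bar v=0)=\mathbb P(\bar\beta=0,\bar v\ne0)=\delta bc/a.
\end{cases}\tag{2.1}
$$

**Theorem 2.1.** *Under Assumptions 2.1 and 2.2, the system (2.1) has exactly one solution with $a,b,c>0$ and $\Theta\succ0$. For any choice of optimal pair $(\hat\beta,\hat v)$,*
$$
(\beta^*_j,\hat\beta_j,\hat v_j,\hat k_j,\hat g_j)\rightsquigarrow(B,\bar\beta,\bar v,\bar k,\bar g),\qquad 
\hat R^T\hat R/n\xrightarrow{\ p\ }\Gamma\Theta\Gamma^T.
$$
*The frequencies of the nine sign patterns of $(\hat\beta_j,\hat v_j)$ converge in probability to the corresponding probabilities. In particular,*
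$$
\|\hat\beta-\beta^*\|^2/p\xrightarrow{\ p\ }\mathcal R_{\rm DS}(\lambda,\Pi):=\delta(\Theta_{11}-\sigma^2).
$$

The proof is in Section S1. Since $bc>0$, the behavior noticed by Efron, Hastie and Tibshirani always affects a positive fraction of the variables. There are $nbc/a+o_P(n)$ selected variables with $|X_j^T\hat r|<\lambda$, and asymptotically as many unselected ones with $|X_j^T\hat r|=\lambda$.

For inference, define $\hat a=1-\#\{j:\hat\beta_j\ne0\}/n$ and
$$
\hat c(t)=\frac{\#\{j:\hat\beta_j=0,\ 0<|\hat v_j|\le t\}}{\#\{j:\hat\beta_j=\hat v_j=0,\ |X_j^T\hat r|\ge\lambda-t\}}.
$$

**Theorem 2.2.** *Let Assumptions 2.1 and 2.2 hold, and let $(\hat\beta,\hat v)$ be the optimal pair of least norm. If $t_n\to0$ slowly enough, then $\hat a\to a$ and $\hat c=\hat c(t_n)\to c$ in probability, and*
$$
Z_j:=\frac{\hat a(\hat\beta_j-\beta_j^*)+X_j^T\hat r+\hat c\,\hat v_j}{\|\hat r\|/\sqrt n}
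\qquad\text{satisfies}\qquad(\beta_j^*,Z_j)\rightsquigarrow(B,Z).\tag{2.2}
$$
*If moreover $\#\{j:\beta_j^*=0\}/p\to\mathbb P(B=0)>0$, then $Z_j\xrightarrow{\ d\ }N(0,1)$ for every null covariate $j$.*

The proof is in Section S2. Inverting (2.2) gives confidence intervals whose average coverage is asymptotically exact.

Without the term $\hat c\hat v_j$, formula (2.2) is the usual pivot for the debiased Lasso. That pivot fails here. On null covariates its numerator has the limit $\lambda\bar k+a\bar\beta$, which has atoms at $\pm\lambda$.

Finally, let $\Pi_A\in\mathcal F_\rho$ put mass $1-\rho$ at $0$ and mass $\rho/2$ at each of $\pm A$.

**Theorem 2.3.** *Let $\delta,\sigma>0$ and $\rho\in(0,1)$. If $M(\rho)<\delta$, then*
$$
\liminf_{A\to\infty}\ \inf_{\lambda>0}\mathcal R_{\rm DS}(\lambda,\Pi_A)>\frac{\sigma^2M(\rho)}{1-M(\rho)/\delta}.
$$
*If $M(\rho)\ge\delta$, the left-hand side is infinite. Consequently, whenever $M(\rho)<\delta<1$,*
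$$
\sup_{\Pi\in\mathcal F_\rho}\inf_{\lambda>0}\mathcal R_{\rm DS}(\lambda,\Pi)>\sup_{\Pi\in\mathcal F_\rho}\inf_{\lambda>0}\mathcal R_{\rm L}(\lambda,\Pi).
$$

The proof is in Section S3. The loss comes from the randomness of the threshold $\theta(\eta_2)$ in (1.6), which no choice of $\lambda$ removes.

## 3. Discussion and future work

Theorems 2.1 and 2.2 give the Dantzig selector the exact theory that the Lasso has under i.i.d. Gaussian designs. Theorem 2.3 compares the two estimators in the worst case over sparse signals.

Several questions remain. We do not quantify the gap in Theorem 2.3, and we do not know whether the optimally tuned Lasso is better for each individual symmetric prior. Our results have no rates, so they give no explicit choice of $t_n$. Correlated designs would require a nonseparable version of (1.4) and a new proof of the stability result in Section S7.

---

# Supplementary Material

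We fix $C_0=3+\sigma+\delta^{-1/2}$. Other constants $C$ depend only on $(\delta,\sigma,\lambda,\Pi)$ unless stated otherwise, and $C_\varepsilon$ may also depend on $\varepsilon$. We write $x\lesssim y$ for $x\le Cy$. A vector is $o_P(\sqrt n)$ if its norm is.

### Organization of the proofs

| Result | Content | Proof |
|---|---|---|
| Theorem 2.1 | Deduced from Propositions S1.1–S1.4 | S1 |
| Theorems 2.2, 2.3 | Deduced from Theorem 2.1 | S2, S3 |
| Lemmas S4.1–S4.3 | Stein argument, random matrix bounds, norm bounds | S4 |
| Propositions S1.1, S1.2 | Limits of a regularized program | S5 |
| Proposition S1.3 | Uniqueness for (2.1) | S6 |
| Proposition S1.4 | Stability of the linear program | S7 |

## S1. Proof of Theorem 2.1

### S1.1. A regularized program

The two programs and $\hat R^T\hat R$ depend on the data only through the Gram matrix of $(X,w)$. The law of this matrix depends on $w$ only through $\|w\|$. We may therefore take $w=\|w\|\,\omega_1/\|\omega_1\|$, where $\omega_1\sim N(0,\sigma^2I_n)$ is independent of $(X,\|w\|)$. Then $w-\omega_1=o_P(\sqrt n)$.

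For $\varepsilon\in(0,1]$, draw an independent $\omega_2\sim N(0,\varepsilon^2I_n)$. Put $\Omega=(\omega_1,\omega_2)$ and $\Sigma_\varepsilon=\mathrm{diag}(\sigma^2,\varepsilon^2)$. Define $\beta,v,k,g\in\mathbb R^p$ by
$$
\begin{gathered}
U=(\beta^*-\beta,\ v),\qquad R=(r,s)=\Omega+XU,\\
X^TR+\Xi=(\lambda k+\varepsilon v,\ g+\varepsilon\beta),\qquad k\in\partial\|v\|_1,\quad g\in\partial\|\beta\|_1.
\end{gathered}\tag{S1.1}
$$
The matrix $\Xi\in\mathbb R^{p\times2}$ is zero except when we perturb it. The solution exists and is unique, being the saddle point of
$$
\|\beta\|_1+\tfrac\varepsilon2\|\beta\|^2-\lambda\|v\|_1-\tfrac\varepsilon2\|v\|^2+\langle Xv,\omega_1+X(\beta^*-\beta)\rangle-\langle\omega_2,X\beta\rangle+\langle\Xi,(v,-\beta)\rangle.
$$
With $\varepsilon=0$ and $\Omega=(w,0)$, the relations (S1.1) reduce to (1.3).

In the scalar model, keep $z=\Gamma(Be_1+\eta)$, but now set $(\bar\beta,\bar v,\bar k,\bar g)=\mathsf S_{\Gamma_\varepsilon}(z)$, where $\Gamma_\varepsilon=\Gamma(a,b+\varepsilon,c+\varepsilon)$. Let $\pi_{11},\pi_{10},\pi_{01},\pi_{00}$ be the probabilities of the four values of $(1_{\bar\beta\ne0},1_{\bar v\ne0})$. Differentiating (1.4) in each region gives
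$$
-\mathbb E\frac{\partial\bar u}{\partial z}=\pi_{11}\Gamma_\varepsilon^{-1}+\begin{pmatrix}0&\pi_{10}/(b+\varepsilon)\\-\pi_{01}/(c+\varepsilon)&0\end{pmatrix}.\tag{S1.2}
$$
The regularized system is
$$
\Theta=\Sigma_\varepsilon+\delta^{-1}\mathbb E[\bar u\bar u^T],\qquad \Gamma^{-1}=I-\delta^{-1}\mathbb E\frac{\partial\bar u}{\partial z}.\tag{S1.3}
$$
Suppose $\varepsilon=0$ and $a,b,c>0$. Multiplying the second equation on the right by $\Gamma$ turns it into
$$
I=\Gamma+\delta^{-1}\begin{pmatrix}\pi_{11}+\pi_{10}&a\pi_{10}/b\\-a\pi_{01}/c&\pi_{11}+\pi_{01}\end{pmatrix}.
$$
So in this case (S1.3) is equivalent to (2.1).

**Proposition S1.1.** *Fix $\varepsilon\in(0,1]$. Every subsequence of $n$ has a further subsequence along which*
$$
(\beta_j^*,\beta_j,v_j,k_j,g_j)\rightsquigarrow(B,\bar\beta,\bar v,\bar k,\bar g),\qquad R^TR/n\xrightarrow{\ p\ }\Gamma\Theta\Gamma^T,\tag{S1.4}
$$
*for some deterministic solution of (S1.3) with $a,b,c\ge0$, $d>0$ and $\Theta\succ0$.*

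We call such a solution an *$\varepsilon$-limit*.

**Proposition S1.2.** *The $\varepsilon$-limits for all sufficiently small $\varepsilon$ lie in one compact subset of $\{a,b,c>0,\ \Theta\succ0\}$.*

**Proposition S1.3.** *The system (2.1) has at most one solution with $a,b,c>0$ and $\Theta\succ0$.*

**Proposition S1.4.** *Suppose that $\varepsilon=\varepsilon_n\to0$, that $\|w-\omega_1\|\le\varepsilon_n\sqrt n$ w.h.p., and that (S1.4) holds with the limit defined by a solution of (2.1). Then $\|\hat\beta-\beta\|+\|\hat v-v\|=o_P(\sqrt n)$, uniformly over optimal pairs.*

We will also use the following fact. On the closed set $\{k\in\partial|v|,\ g\in\partial|\beta|\}$, the signs of $\beta,v$ and the indicators of $|k|=1$ and $|g|=1$ are continuous outside
$$\{|k|=1,v=0\}\cup\{|g|=1,\beta=0\}.$$
This exceptional set corresponds to the boundaries of the nine regions, so it has probability zero in the scalar model. Hence:

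(F) *Convergence of the empirical distribution to the scalar model implies convergence of the empirical mean of any bounded, almost surely continuous function multiplied by these signs or indicators.*

### S1.2. Proof of Theorem 2.1

By Proposition S1.2, the $\varepsilon$-limits have accumulation points as $\varepsilon\to0$. The terms of (S1.2)–(S1.3) are continuous on the compact set, so each accumulation point solves (2.1). By Proposition S1.3 the solution is unique, and all $\varepsilon$-limits converge to it. The associated laws converge in $\mathcal W_2$ to the law $\mu$ in the theorem.

Let $\mu_{n,\varepsilon}$ be the empirical distribution in (S1.4). With $(\Gamma,\Theta)$ the solution of (2.1), put
$$
f_n(\varepsilon)=\mathbb E\Big[1\wedge\big(\mathcal W_2(\mu_{n,\varepsilon},\mu)+\|R^TR/n-\Gamma\Theta\Gamma^T\|\big)\Big]+\mathbb P(\|w-\omega_1\|>\varepsilon\sqrt n).
$$
Apply Proposition S1.1 to a subsequence attaining $\limsup_nf_n(\varepsilon)$. This gives $\lim_{\varepsilon\to0}\limsup_nf_n(\varepsilon)=0$, so $f_n(\varepsilon_n)\to0$ for some $\varepsilon_n\to0$.

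Proposition S1.4 now applies. Since $\|X\|_{\rm op}\le C_0$ w.h.p., the differences $\hat R-R$, $\hat k-k$ and $\hat g-g$ are also $o_P(\sqrt n)$. The theorem follows from (S1.4) and (F). ∎

## S2. Proof of Theorem 2.2

Theorem 2.1 and (2.1) give $\hat a\to a$.

Let $f$ be the density of $z$, which is continuous and positive. Let $J$ be its integral over the two vertical sides of the box. On $\{\bar\beta=0,\ \pm\bar v>0\}$ we have $z=(\pm\lambda+c\bar v,\ \bar g-a\bar v)$, a parametrization with Jacobian $c$. Therefore, as $t\to0$,
$$
\mathbb P(\bar\beta=0,\ 0<|\bar v|\le t)=cJt+o(t),\qquad \mathbb P(\bar\beta=\bar v=0,\ \lambda|\bar k|\ge\lambda-t)=Jt+o(t).
$$
By (F), for each fixed $t$ the estimate $\hat c(t)$ converges to the ratio of these probabilities. So $\hat c(t_n)\to c$ if $t_n\to0$ slowly enough.

By (1.4), $a(\bar\beta-B)+\lambda\bar k+c\bar v=(\Gamma\eta)_1$. This variable is centered Gaussian and independent of $B$, with variance $(\Gamma\Theta\Gamma^T)_{11}=\lim\|\hat r\|^2/n$. This proves (2.2).

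For the last claim, apply the portmanteau theorem to the closed sets $\{0\}\times(-\infty,x]$ and $\{0\}\times[x,\infty)$. Since the proportion of null covariates tends to $\mathbb P(B=0)$, both upper bounds are attained. So the empirical distribution of the $Z_j$ over null covariates tends to $N(0,1)$. These $Z_j$ are exchangeable, and taking expectations finishes the proof. ∎

## S3. Proof of Theorem 2.3

Write $M=M(\rho)$. The function $\alpha\mapsto\mathbb E\Psi(Z-\alpha)$ is strictly convex with negative derivative at $0$, so its minimizer $\alpha_*$ is positive. We have $2\Psi(x)=x\Psi'(x)$ and $\mathbb E\Psi'(Z-\alpha_*)=0$. Gaussian integration by parts then gives
$$
M=\tfrac12\mathbb E\Psi''(Z-\alpha_*)=\rho+2(1-\rho)\mathbb P(Z>\alpha_*).\tag{S3.1}
$$
Take any sequence of pairs $(A,\lambda)$ with $A\to\infty$ along which $\mathcal R=\mathcal R_{\rm DS}(\lambda,\Pi_A)$ has a finite limit $\mathcal R_\infty$. It suffices to show that $M<\delta$ and $\mathcal R_\infty>\mathcal R_0:=\sigma^2M/(1-M/\delta)$. In this section all limits are taken along this sequence, and constants are uniform along it.

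**Step 1: the weak inequality.** Let $\gamma=\min(0,\Theta_{12}/\Theta_{22})$, and put $\tilde\beta=\bar\beta+\gamma\bar v$ and $\tilde\eta=\eta_1-\gamma\eta_2$. The first equation of (2.1) gives
$$
\tilde{\mathcal R}:=\mathbb E(\tilde\beta-B)^2=\mathcal R-\gamma^2\mathbb E\bar v^2,\qquad \mathrm{Var}(\tilde\eta)=\sigma^2+\tilde{\mathcal R}/\delta.
$$
Define
$$v^\circ=\mathrm{soft}(a/d-\eta_2;\,b\lambda/d),\qquad \psi=\theta(\eta_2)-\gamma\eta_2-\gamma v^\circ.$$
Since $\bar g\le1$, (1.5) shows that $\bar v\le v^\circ$ and $\bar\beta\ge B+\eta_1-\theta(\eta_2)$. Both are equalities when $\bar\beta>0$. As $\gamma\le0$, it follows that
$$\tilde\beta-B\ge\tilde\eta-\psi,\qquad\text{with equality when }\bar\beta>0.$$

Let $\mathcal E=\{A+\eta_1>\theta(\eta_2)\}$. By (1.6), given $B=A$ this is the event $\bar\beta>0$. The model is symmetric under $(B,\eta)\mapsto(-B,-\eta)$, so $\rho A^2\mathbb P(\mathcal E^c)\le\mathcal R$ and $\mathbb P(\mathcal E)\to1$. The same symmetry gives
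$$
\tilde{\mathcal R}=\rho\,\mathbb E[(\tilde\beta-A)^2\mid B=A]+2(1-\rho)\,\mathbb E[\tilde\beta_+^2\mid B=0]\ \ge\ \mathbb E[\Psi(\tilde\eta-\psi)1_{\mathcal E}].
$$
In particular $\psi$ is tight. Along a subsequence, $\tilde{\mathcal R}\to\tilde{\mathcal R}_\infty$ and $(\tilde\eta,\psi)$ converges in law to a pair $(\tau Z,\psi_\infty)$, where $\tau^2=\sigma^2+\tilde{\mathcal R}_\infty/\delta$. By Fatou's lemma, $\tilde{\mathcal R}_\infty\ge\mathbb E\Psi(\tau Z-\psi_\infty)$, and so $\psi_\infty\in L^2$.

If $\gamma<0$, then $\tilde\eta$ is independent of $\eta_2$, hence of $\psi$. If $\gamma=0$, then $\psi$ is a nonincreasing function of $\eta_2$, and $\eta_2$ is nonnegatively correlated with $\tilde\eta$. In both cases
$$\mathbb P(\tilde\eta\le x,\ \psi\le x')\le\mathbb P(\tilde\eta\le x)\,\mathbb P(\psi\le x')\qquad\text{for all }x,x'.$$
This property passes to the limit. By Hoeffding's covariance identity (Lehmann, 1966), it implies $\mathrm{Cov}(h(Z),\psi_\infty)\le0$ for every nondecreasing $h$ with $h(Z)\in L^2$.

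Now expand around $\tau Z-\mathbb E\psi_\infty$, using $\Psi(x+x')\ge\Psi(x)+\Psi'(x)x'+\rho x'^2$. The linear term has nonnegative mean, so
$$
\tilde{\mathcal R}_\infty\ge\mathbb E\Psi(\tau Z-\mathbb E\psi_\infty)+\rho\,\mathrm{Var}(\psi_\infty)\ge M\tau^2=M(\sigma^2+\tilde{\mathcal R}_\infty/\delta).\tag{S3.2}
$$
Hence $M<\delta$ and $\mathcal R_\infty\ge\tilde{\mathcal R}_\infty\ge\mathcal R_0$.

**Step 2: equality is impossible.** Suppose $\mathcal R_\infty=\mathcal R_0$. Then $\gamma^2\mathbb E\bar v^2\to0$, and equality in (S3.2) forces $\psi_\infty=\alpha_*\tau$. Since $\mathbb E\eta_2^2=\mathbb E\bar v^2/\delta$ and $\mathbb E[(v^\circ)^21_{\mathcal E}]\le(2/\rho)\mathbb E\bar v^2$, both $\gamma\eta_2$ and $\gamma v^\circ$ tend to zero in probability. Thus
$$
\theta(\eta_2)\to\alpha_*\tau>0\quad\text{in probability.}\tag{S3.3}
$$
By (1.6) and (S3.1), $\mathbb P(\bar v\ne0)=\mathbb P(\bar\beta\ne0)\to M$. Hence $a\to1-M/\delta>0$. Also $d=a(1-\pi_{11}/\delta)$ by (2.1), so $a^2\le d\le a$.

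Apply Theorem 2.1 to the bounds
$$\|\hat g\|\le C_0^2\|\hat v\|,\qquad \|X\hat v\|\le C_0\|\hat v\|,\qquad \lambda\|\hat k\|\le C_0\big(\|w\|+C_0\|\hat\beta-\beta^*\|\big),$$
which hold w.h.p. They give, respectively,
$$
\mathbb P(\bar\beta\ne0)\lesssim\Theta_{22},\qquad \sigma^2b^2\le(\Gamma\Theta\Gamma^T)_{22}\lesssim\Theta_{22},\qquad \lambda^2\,\mathbb P(\bar v\ne0)\lesssim1.
$$
Therefore $\Theta_{22}\gtrsim1$ and $(a+b\lambda)/d\lesssim\Theta_{22}^{1/2}$. It follows that $\theta(\eta_2)$ takes each of its extreme values $(c\pm a\lambda)/d$ with probability bounded away from zero. By (S3.3), $\lambda\le a\lambda/d\to0$ and $c/d\to\alpha_*\tau$.

On the other hand, (2.1) and (1.5) give
$$
\delta bc/a=\mathbb P(\bar\beta\ne0,\bar v=0)\le2\,\mathbb P(|a-d\eta_2|\le b\lambda)\lesssim b\lambda.
$$
So $c\lesssim\lambda\to0$ while $d\gtrsim1$, a contradiction. The last claim of the theorem follows from (1.2). ∎

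## S4. Preliminary results

### S4.1. The Stein argument

Let $x\sim N(0,s^2I_n)$ and let $\tilde x$ be an independent copy. We use two published results. For Lipschitz $f:\mathbb R^n\to\mathbb R^n$, Bellec and Zhang (2021) prove
$$
\mathbb E(x^Tf(x)-s^2\,\mathrm{div}f(x))^2=s^2\mathbb E\|f(x)\|^2+s^4\mathbb E\,\mathrm{tr}[(\nabla f(x))^2].\tag{S4.1}
$$
For Lipschitz $F:\mathbb R^n\to\mathbb R^{n\times2}$, Tan and Bellec (2023, Lemma S5.3) deduce
$$
\mathbb E\Big\|F(x)^Tx-s^2\sum_i\frac{\partial F_i(x)}{\partial x_i}-F(\tilde x)^Tx\Big\|^2\le3s^4\,\mathbb E\sum_i\Big\|\frac{\partial F(x)}{\partial x_i}\Big\|^2.\tag{S4.2}
$$
The next lemma applies their averaging argument to pairs of columns.

**Lemma S4.1.** *Let $G\in\mathbb R^{n\times p}$ have i.i.d. $N(0,1/n)$ entries, with $n\asymp p$, and let $\Omega$ be independent of $G$. Let $F=F(G,\Omega)\in\mathbb R^{n\times2}$ be $L\sqrt n$-Lipschitz in $G$, with $\|F\|\le L\sqrt n$ and $F^TF/n\to Q$ in probability. Let $x_1,\dots,x_p$ be functions of $\Omega$ with $x_j\rightsquigarrow\bar x$. Then*
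$$
\zeta_j=F^TGe_j-\frac1n\sum_i\frac{\partial F_i}{\partial G_{ij}}
$$
*satisfies $(x_j,\zeta_j)\rightsquigarrow(\bar x,\bar\zeta)$, where $\bar\zeta\sim N(0,Q)$ is independent of $\bar x$.*

*Proof.* Put $D_j=\mathbb E\sum_i\|\partial F/\partial G_{ij}\|^2$. The Jacobian of $F$ has rank at most $2n$ and operator norm at most $L\sqrt n$, so $\sum_jD_j\le2L^2n^2$.

Let $F^j$ and $F^{jl}$ be the values of $F$ after column $j$, or columns $j\ne l$, are replaced by those of an independent copy of $G$. Then (S4.2) and the Gaussian Poincaré inequality give
$$
\mathbb E\|\zeta_j-(F^j)^TGe_j\|^2\le\frac{3D_j}{n^2},\qquad 
\mathbb E\|(F^j-F^{jl})^TGe_j\|^2=\frac{\mathbb E\|F^j-F^{jl}\|^2}n\le\frac{2D_l}{n^2}.
$$
On average over $j\ne l$, the pair $(\zeta_j,\zeta_l)$ is therefore within $O(p^{-1/2})$ in $L^2$ of $((F^{jl})^TGe_j,\ (F^{jl})^TGe_l)$.

Given $(\Omega,F^{jl})$, these two vectors are independent and centered Gaussian. Their common covariance has the same law as $F^TF/n$. For bounded Lipschitz $f$, put
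$$f_j=f(x_j,\zeta_j)-\int f(x_j,\cdot)\,dN(0,Q).$$
Then $p^{-2}\sum_{j,l}\mathbb E[f_jf_l]\to0$, which proves weak convergence in probability.

The first bound also gives $p^{-1}\sum_j\mathbb E\|\zeta_j\|^2\to\mathrm{tr}\,Q$. Together with weak convergence, this shows that the empirical second moments converge in probability. ∎

### S4.2. Random matrix bounds

By Davidson and Szarek (2001, Theorem II.13), $\mathbb P(\|X\|_{\rm op}\ge C_0)$ is exponentially small in $n$. Part (a) below is standard.

**Lemma S4.2.** *Fix $\kappa\in(0,1)$. The following hold w.h.p.*

*(a) Every $x$ with at most $(1-\kappa)n$ nonzero entries satisfies $\|x\|\le C_\kappa\|Xx\|$. Every $x\in\mathbb R^p$ satisfies $\|x\|\lesssim\|Xx\|+\|x\|_1/\sqrt n$.*

*(b) For all $S,T$ with $|S|=|T|\le n$ and all $t\in(0,1)$, the matrix $X_T^TX_S$ has at most $Cn/\log(1/t)$ singular values in $[0,t]$.*

*Proof.* (a) For a unit vector $x$, we have $\mathbb P(\|Xx\|\le2t)\le(Ct)^n$. The sparse unit vectors have a $(t/C_0)$-net of size at most $2^p(3C_0/t)^{(1-\kappa)n}$. A union bound with $t$ small proves the first claim.

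For the second claim, apply the first to the $\lfloor n/2\rfloor$ largest entries of $x$. The remaining entries have norm at most $\|x\|_1/\sqrt{\lfloor n/2\rfloor}$.

(b) Let $I=S\cap T$. Let the columns of $O$ be an orthonormal basis of the orthogonal complement of $\mathrm{span}(X_I)$ in $\mathrm{span}(X_S)$. Block triangularization gives
$$
|\det X_T^TX_S|=\det(X_S^TX_S)^{1/2}\,\det(X_I^TX_I)^{1/2}\,|\det X_{T\setminus S}^TO|.
$$
The last matrix is square with i.i.d. $N(0,1/n)$ entries. So each of the three factors is distributed as a product of independent variables $\chi_i/\sqrt n$ with distinct indices $i\le n$.

Since $\mathbb E(\chi_i/\sqrt n)^{-1/2}\le C(n/i)^{1/4}$, each factor has moment of order $-1/2$ at most $e^{Cn}$. Markov's inequality and a union bound over the $4^p$ pairs give $|\det X_T^TX_S|\ge e^{-C'n}$ for all pairs, w.h.p. All singular values are at most $C_0^2$, and the claim follows. ∎

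### S4.3. Norm bounds

Put $y_1=\omega_1+X\beta^*$ and $\mathcal N=\|\beta\|_1+\lambda\|v\|_1+\varepsilon\|\beta\|^2+\varepsilon\|v\|^2$. Taking inner products of (S1.1) with $\beta$ and $v$ gives
$$
\begin{gathered}
\mathcal N=\langle s,X\beta\rangle+\langle r,Xv\rangle=\langle\omega_2,X\beta\rangle+\langle y_1,Xv\rangle,\\
\|X\beta\|^2\le\langle y_1,X\beta\rangle+C\mathcal N,\qquad \|Xv\|^2\le-\langle\omega_2,Xv\rangle+C\mathcal N.
\end{gathered}\tag{S4.3}
$$

**Lemma S4.3.** *W.h.p., $\|\beta\|+\|v\|\le C\sqrt n$, with $C$ independent of $\varepsilon$. The same bound holds for every optimal pair $(\hat\beta,\hat v)$.*

*Proof.* Let $H^2=\|X\beta\|^2+\|Xv\|^2$. By (S4.3), $\mathcal N\lesssim\sqrt nH$ and $H^2\lesssim\sqrt nH$. Hence $H\lesssim\sqrt n$ and $\mathcal N\lesssim n$, and Lemma S4.2(a) concludes. The argument also applies with $\varepsilon=0$ and $\Omega=(w,0)$. ∎

## S5. Limits of the regularized program

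### S5.1. Proof of Proposition S1.1

Let $\mathcal K=\{\|X\|_{\rm op}\le C_0,\ \|\Omega\|\le C_0\sqrt n\}$. W.h.p. $(X,\Omega)$ is in the interior of this convex set.

**Lipschitz bounds.** Fix $X$ with $\|X\|_{\rm op}\le C_0$. Take the solutions $(\beta,v)$ and $(\beta',v')$ of (S1.1) for two inputs $(\Omega,\Xi)$ and $(\Omega',\Xi')$. Subtract the equations, and pair the first column with $v-v'$ and the second with $\beta-\beta'$. The two terms $\pm\langle X(\beta-\beta'),X(v-v')\rangle$ cancel. Monotonicity of the subdifferentials then gives
$$
\varepsilon\|U-U'\|\le C_0\|\Omega-\Omega'\|+\|\Xi-\Xi'\|.\tag{S5.1}
$$
For $\Omega'=(-X\beta^*,0)$ and $\Xi'=0$ the solution is $\beta'=v'=0$. So $\|U\|+\|R\|\le C_\varepsilon\sqrt n$ on $\mathcal K$.

Next, the solution $(U',R')$ for the input $(X',\Omega,0)$ is also the solution for the input
$$
\big(X,\ \ \Omega+(X'-X)U',\ \ (X'-X)^TR'\big).\tag{S5.2}
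$$
By (S5.1), $U$ and $R$ are therefore $C_\varepsilon\sqrt n$-Lipschitz in $X$ on $\mathcal K$.

When we apply Gaussian inequalities, we first replace $(X,\Omega)$ by its projection onto $\mathcal K$. The bounds then hold everywhere, and w.h.p. neither the values nor the derivatives change.

By the Poincaré inequality, the entries of the truncated matrices $U^TU/n$, $R^TR/n$ and $R^T\Omega/n$ have variance $O(1/n)$. They are also bounded. We pass to a subsequence along which all three converge in probability to constants, and define
$$Q=\lim R^TR/n,\qquad \Theta=\Sigma_\varepsilon+\lim U^TU/n\succ0.$$

**Derivatives.** Fix a sign pattern $\varsigma$ for $(\beta,v)$, with supports $S$ and $T$. The equations of (S1.1) on these supports form a linear system in $(\beta_S,v_T)$, whose matrix is $\varepsilon I$ plus a skew-symmetric matrix. Its solution, which we mark with the superscript $\varsigma$, is real analytic in all the inputs.

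At $X=0$ and $\Xi=0$ we have $k_j^\varsigma=0$ for $j\notin T$, and $g_j^\varsigma=0$ for $j\notin S$. By analyticity, almost surely none of these quantities equals $\pm1$. So almost surely the true pattern is locally constant, and the solution is smooth near $(X,\Omega,0)$.

Let $P=X_SX_S^T/\varepsilon$ and $P'=X_TX_T^T/\varepsilon$. A perturbation of $\Omega$ gives $\dot r=\dot\omega_1-P\dot s$ and $\dot s=\dot\omega_2+P'\dot r$. Hence
$$
\Gamma_n:=\frac1n\sum_i\frac{\partial R_i}{\partial\Omega_i}
=\frac1n\begin{pmatrix}\mathrm{tr}(I+PP')^{-1}&-\mathrm{tr}[(I+PP')^{-1}P]\\ \mathrm{tr}[(I+P'P)^{-1}P']&\mathrm{tr}(I+P'P)^{-1}\end{pmatrix}.
$$
The diagonal entries are equal and lie in $(0,1]$. Moreover,
$$(I+PP')^{-1}P=P^{1/2}(I+P^{1/2}P'P^{1/2})^{-1}P^{1/2}\succeq0,$$
and likewise with $P$ and $P'$ exchanged.

By (S4.1), $R^T\Omega/n=\Gamma_n\Sigma_\varepsilon+o_P(1)$. So $\Gamma_n$ converges in probability to a constant matrix $\Gamma=\Gamma(a,b,c)$ with $a,b,c\ge0$.

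By (S5.2), differentiating in $X_{ij}$ is the same as differentiating in $(\Omega,\Xi)$ along $(e_iU_j^T,\ e_jR_i^T)$. Put $A_n=n^{-1}\sum_j\partial U_j/\partial\Xi_j$, which is bounded by (S5.1). Then
$$
\begin{aligned}
\frac1n\sum_i\frac{\partial R_i}{\partial X_{ij}}&=\Gamma_nU_j+\frac1n\sum_i\frac{\partial R_i}{\partial\Xi_j}R_i,\\
\frac1n\sum_j\frac{\partial U_j}{\partial X_{ij}}&=A_nR_i+\frac1n\sum_j\frac{\partial U_j}{\partial\Omega_i}U_j.
\end{aligned}\tag{S5.3}
$$
The Jacobians $\partial R/\partial\Xi$ and $\partial U/\partial\Omega$ have operator norm at most $C_\varepsilon$. So the squared norms of the last terms, summed over $j$ and over $i$ respectively, are at most $C_\varepsilon(\|R\|^2+\|U\|^2)/n^2=O(1/n)$. These terms are negligible.

**Rows.** Apply Lemma S4.1 with $G=\sqrt{n/p}\,X^T$ and $F=\sqrt{p/n}\,U$, the roles of $n$ and $p$ being exchanged. By (S5.3), the pairs $(\Omega_i,\ (I-A_n)R_i-\Omega_i)$ have the limiting empirical law $N(0,\Sigma_\varepsilon)\otimes N(0,\Theta-\Sigma_\varepsilon)$. Taking second moments gives
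$$
(I-A_n)\Gamma\Sigma_\varepsilon\xrightarrow{\ p\ }\Sigma_\varepsilon,\qquad (I-A_n)Q(I-A_n)^T\xrightarrow{\ p\ }\Theta.
$$
Thus $\Gamma$ is invertible and $Q=\Gamma\Theta\Gamma^T$.

**Columns.** Apply Lemma S4.1 with $G=X$ and $F=R$. By (S5.3),
$$(\beta_j^*,\ R^TX_j-\Gamma U_j)\rightsquigarrow(B,\Gamma\eta).$$
Put $z_j=R^TX_j-\Gamma U_j+\beta_j^*\Gamma e_1$. The $j$-th row of (S1.1) says exactly that $(\beta_j,v_j,k_j,g_j)=\mathsf S_{\Gamma_\varepsilon}(z_j)$. This map is Lipschitz, so (S1.4) follows, and with it the first equation of (S1.3).

Finally, $R^TX_j\rightsquigarrow\Gamma(\eta+\bar u)$ jointly with $U_j\rightsquigarrow\bar u$. Divide the identity $R^TR=R^T\Omega+R^TXU$ by $n$ and integrate by parts in $\eta$:
$$
\Gamma\Theta\Gamma^T=\Gamma\Sigma_\varepsilon+\delta^{-1}\Gamma\,\mathbb E[(\eta+\bar u)\bar u^T]
=\Gamma\Theta+\delta^{-1}\Gamma\Theta\Gamma^T\Big(\mathbb E\frac{\partial\bar u}{\partial z}\Big)^T.
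$$
This is the second equation of (S1.3). ∎

### S5.2. Proof of Proposition S1.2

All bounds here are uniform over $\varepsilon$-limits with $\varepsilon$ small. By Lemma S4.3, $\Theta$ and $Q=\Gamma\Theta\Gamma^T$ are bounded.

We first show that $\mathbb E|\bar v|\gtrsim1$. Otherwise a diagonal argument gives a subsequence of $n$, and $\varepsilon_n\to0$, along which $\|v\|_1=o_P(n)$. Lemma S4.1, applied to $F=(y_1,0)$ truncated as above, gives
$$X_j^Ty_1\rightsquigarrow B+(\sigma^2+\mathbb EB^2/\delta)^{1/2}Z.$$
By uniform square integrability, $\langle X^Ty_1,x\rangle=o_P(n)$ whenever $\|x\|\lesssim\sqrt n$ and $\|x\|_1=o_P(n)$. So (S4.3) yields first $\mathcal N=o_P(n)$, and then $X\beta=o_P(\sqrt n)$. Hence $X^Ty_1=\lambda k+o_P(\sqrt n)$. This is impossible, because $|k_j|\le1$ while the limit of $X_j^Ty_1$ has unbounded support.

It follows that $\det\Theta\ge\sigma^2\Theta_{22}\gtrsim1$. Therefore $\Theta^{-1}$ and $\Gamma$ are bounded.

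Next, $\lambda\|v\|_1\le\langle r,Xv\rangle\le\|r\|(\|s\|+\|\omega_2\|)$ gives $Q_{11},Q_{22}\gtrsim1$. Thus $a^2+c^2\gtrsim1$ and $a^2+b^2\gtrsim1$, which together imply $d=a^2+bc\gtrsim1$. Consequently the density of $z$ is bounded below on bounded sets.

The region $\{0<\bar\beta<1,\ \bar v=0\}$ is bounded and has area $2\lambda(b+\varepsilon)$. The region $\{\bar\beta=0,\ 0<\bar v<1\}$ is bounded and has area $2(c+\varepsilon)$. So $\pi_{10}\gtrsim b+\varepsilon$ and $\pi_{01}\gtrsim c+\varepsilon$. Reading (S1.2)–(S1.3) entrywise, we obtain
$$
\frac ad\ge1,\qquad\frac cd\ge\frac{\pi_{10}}{\delta(b+\varepsilon)}\gtrsim1,\qquad\frac bd\ge\frac{\pi_{01}}{\delta(c+\varepsilon)}\gtrsim1.
$$
Hence $a,b,c\gtrsim1$. ∎

## S6. Proof of Proposition S1.3

We couple two solutions so that the monotonicity behind (S5.1) applies in the scalar model. Bellec and Koriyama (2023) and Celentano et al. (2025) use related Hilbert space arguments for problems with a single bilinear term.

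Let $(\Gamma,\Theta)$ and $(\Gamma',\Theta')$ be two solutions, and use the same $B$ in both models. The possible cross-covariances $K=\mathbb E[\eta\eta'^T]$ of jointly Gaussian couplings form a compact convex set. By the first equation of (2.1), the continuous map
$$K\mapsto\Sigma_0+\delta^{-1}\mathbb E[\bar u\bar u'^T],\qquad \Sigma_0=\sigma^2e_1e_1^T,$$
sends this set into itself. Brouwer's theorem gives a fixed point $K$, and we use the corresponding coupling.

Let $m=(\lambda\bar k,\bar g)^T=\Gamma(\eta+\bar u)$, and define $m'$ likewise. By (S1.3), $\mathbb E[\partial\bar u'/\partial\eta']=\delta(\Gamma'-I)$. Integration by parts gives
$$
\mathbb E[m\bar u'^T]=\delta\Gamma(K\Gamma'^T-\Sigma_0),\qquad \mathbb E[m\bar u^T]=\delta\Gamma(\Theta\Gamma^T-\Sigma_0),
$$
and similarly with the two solutions exchanged. Therefore
$$
\mathbb E[(m-m')(\bar u-\bar u')^T]=\delta\big(\Gamma\Theta\Gamma^T+\Gamma'\Theta'\Gamma'^T-\Gamma K\Gamma'^T-\Gamma'K^T\Gamma^T\big),
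$$
which is symmetric. Its off-diagonal entries are
$$\lambda\,\mathbb E(\bar k-\bar k')(\bar v-\bar v')\ge0\qquad\text{and}\qquad-\mathbb E(\bar g-\bar g')(\bar\beta-\bar\beta')\le0,$$
so both vanish.

Now $(\bar g-\bar g')(\bar\beta-\bar\beta')=(|\bar\beta|-\bar g'\bar\beta)+(|\bar\beta'|-\bar g\bar\beta')$ is a sum of two nonnegative terms. So almost surely, $\bar\beta\ne0$ implies $\bar g'=\mathrm{sign}\,\bar\beta$. Since $\mathbb P(|\bar g'|=1,\bar\beta'=0)=0$, it also implies $\mathrm{sign}\,\bar\beta'=\mathrm{sign}\,\bar\beta$. The same reasoning applies to $\bar v$, and with the solutions exchanged. Thus the two sign patterns agree almost surely. In particular $a=a'$, by (2.1).

Condition on a value of $B$ for which the patterns agree almost surely. Then $z'$ lies in the box whenever $z$ does. The conditional law of $z'$ given $z$ is Gaussian, and it has bounded support for a set of $z$ of positive measure. It is therefore a point mass. So $z'=\Phi(z)$ for an affine map $\Phi$, which is invertible because $z'$ has a density.

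The map $\Phi$ sends the closure of each of the nine regions onto the closure of its counterpart. Each side of the box is the intersection of the box with a closed half-strip, so $\Phi$ maps each side onto itself. It therefore fixes the four corners and is the identity.

The half-strips of the two models thus coincide, which gives $b/a=b'/a'$ and $c/a=c'/a'$. Hence $\Gamma=\Gamma'$. Since $z=z'$, also $\Theta=\Theta'$. ∎

## S7. Proof of Proposition S1.4

Complementary slackness will confine the error to a subspace of small dimension. We then show that the inactive constraints block every direction in that subspace. The use of nearly active sets follows Bayati and Montanari (2012), and the Gaussian conditioning is in the style of Bolthausen (2014).

Let $S$ and $T$ be the supports of $\beta$ and $v$, and let $N=(S\cup T)^c$. By (F) and (2.1), $|S|/n$ and $|T|/n$ tend to $1-a<1$, and $|N|/p\to\pi_{00}>0$. Put $\Delta=\hat\beta-\beta$ and $\Delta'=\hat v-v$. By Lemma S4.3 both have norm at most $C\sqrt n$. All inequalities below hold w.h.p.

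**Step 1: complementary slackness.** Subtracting (1.3) and (S1.1) gives
$$
\lambda(k-\hat k)=X^TX\Delta+f_1,\qquad \hat g-g=X^TX\Delta'+f_2,\qquad\|f_1\|+\|f_2\|\lesssim\varepsilon\sqrt n.
$$
Hence $\langle\hat g-g,\Delta\rangle+\lambda\langle\hat k-k,\Delta'\rangle\lesssim\varepsilon n$. In each coordinate,
$$(\hat g_j-g_j)\Delta_j\ge(1-|g_j|)|\hat\beta_j|+|\beta_j||\hat g_j-g_j|,$$
and the same holds for $(k,v)$. Therefore
$$
\sum_j\Big[(1-|g_j|)|\hat\beta_j|+|\beta_j||\hat g_j-g_j|+(1-|k_j|)|\hat v_j|+|v_j||\hat k_j-k_j|\Big]\lesssim\varepsilon n.\tag{S7.1}
$$

We treat $\Delta$ first. Let $\hat E=\{j\notin S:|\hat\beta_j|>\varepsilon^{1/4}\}$. By (S7.1) and (F),
$$
|\hat E|\le\#\{j\notin S:|g_j|>1-\sqrt\varepsilon\}+C\varepsilon^{1/4}n=o_P(n),
$$
$$
\|(\hat k-k)_T\|^2\le4\,\#\{j:0<|v_j|\le\sqrt\varepsilon\}+C\sqrt\varepsilon\,n=o_P(n).
$$
Outside $S\cup\hat E$, the vector $\Delta$ has squared norm at most $p\sqrt\varepsilon$. So $q=X_{S\cup\hat E}\Delta_{S\cup\hat E}$ satisfies
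$$
X^Tq=\lambda(k-\hat k)+o_P(\sqrt n),\qquad X_T^Tq=o_P(\sqrt n).\tag{S7.2}
$$

**Step 2: a subspace of small dimension.** For $E\subset S^c$ and $t\in(0,1)$, consider the span of the right singular vectors of $X_T^TX_{S\cup E}$ with singular value at most $t$, including the kernel. Let $V_E$ be its image under $X_{S\cup E}$.

Apply Lemma S4.2(b) to subsets of $S$ and $T$ of common size $\min(|S|,|T|)$. The Courant–Fischer principle then gives
$$
\dim V_E\le|E|+(|S|-|T|)_++Cn/\log(1/t).
$$
For each $\gamma>0$ we can thus fix $t$ so that, w.h.p., $\dim V_E\le3\gamma n$ for all $E$ with $|E|\le\gamma n$. For this $t$, (S7.2) gives
$$
\mathrm{dist}(q,V_{\hat E})\le C_0\|X_T^Tq\|/t=o_P(\sqrt n).\tag{S7.3}
$$

**Step 3: the inactive constraints.** Let $P^\perp$ be the projection onto the orthogonal complement of $r$ and $s$. We prove the following.

*Claim. For all $\kappa,L>0$ there are $\gamma,\iota>0$ such that, with $t$ as in Step 2, w.h.p.*
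$$
\mathrm{dist}\big(X^Tx,[-L,L]^p\big)\ge\tfrac12\sqrt{\iota n}
$$
*for every $E\subset S^c$ with $|E|\le\gamma n$ and every $x\in P^\perp V_E$ with $\|x\|\ge\kappa\sqrt n$.*

The distance is nondecreasing along rays, so we may take $\|x\|=\kappa\sqrt n$. Fix a deterministic sign pattern $\varsigma$ with $|N|\ge\pi_{00}p/2$, and a deterministic set $E$. Put $N'=N\setminus E$. For small $\gamma$, we have $|N'|\ge\pi_{00}p/4$.

Let $R^\varsigma$ be the solution for the pattern $\varsigma$, as in Section S5.1, and define $P^\perp$ and $V_E$ from this pattern. The matrix $R^\varsigma$ is a function of $\Omega$, $X_{(N')^c}$ and $X_{N'}\beta^*_{N'}$. Let $\mathcal G$ be the $\sigma$-field generated by these three quantities and by $X_{N'}^TR^\varsigma$. Then $P^\perp$, $V_E$ and the event that $\varsigma$ is the true pattern are all $\mathcal G$-measurable.

Let $P_*$ be the projection onto $\mathrm{span}(\beta^*_{N'})$. Given the first three quantities, $X_{N'}(I-P_*)$ is still Gaussian, and the fourth reveals only its projection onto the columns of $R^\varsigma$. So, on an enlarged space, there is a matrix $G$ with i.i.d. $N(0,1/n)$ entries, independent of $\mathcal G$, such that
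$$P^\perp X_{N'}(I-P_*)=P^\perp G(I-P_*).$$
For $x\in P^\perp V_E$ this gives
$$
X_{N'}^Tx=G^Tx+P_*(X_{N'}-G)^Tx.
$$

Suppose $\|X\|_{\rm op},\|G\|_{\rm op}\le C_0$. The last term is then a multiple of $\beta^*_{N'}$ of norm at most $2C_0\kappa\sqrt n$. Let $N''$ be the half of $N'$ on which $|\beta_j^*|$ is smallest. On $N''$, the entries of that term are at most $C\kappa$ in absolute value.

For $\mathcal G$-measurable $x$, the entries of $G^Tx$ are conditionally i.i.d. $N(0,\kappa^2)$. By a Chernoff bound there is $\iota>0$, independent of $\gamma$, such that with conditional probability at least $1-e^{-\iota n}$, at least $\iota n$ of the entries in $N''$ exceed $L+C\kappa+1$. The distance in the claim is then at least $\sqrt{\iota n}$. After decreasing $\iota$, we also have $\mathbb P(\|G\|_{\rm op}>C_0)\le e^{-\iota n}$.

The distance is $C_0$-Lipschitz in $x$. When $\dim V_E\le3\gamma n$, the sphere of radius $\kappa\sqrt n$ in $P^\perp V_E$ has a $\sqrt{\iota n}/(2C_0)$-net of size at most $C_{\kappa,\iota}^{\,3\gamma n}$. The number of sets $E$ is at most $e^{nh(\gamma)}$, where $h(\gamma)\to0$ as $\gamma\to0$.

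Take a union bound over the nets and the sets $E$, with $\gamma$ small. The probability that $\varsigma$ is the true pattern, that $\|X\|_{\rm op}\le C_0$, and that the claim fails for some $E$ with $\dim V_E\le3\gamma n$, is at most
$$e^{-\iota n/2}\,\mathbb P(\varsigma\text{ is the true pattern}).$$
The events for different patterns are disjoint, so summing over $\varsigma$ proves the claim.

**Step 4: conclusion.** Write $q=\alpha_1r+\alpha_2s+P^\perp q$. The coefficients are bounded, because $R^TR/n\to\Gamma\Theta\Gamma^T\succ0$. By (S1.1) and (S7.2),
$$
X^TP^\perp q=\lambda(k-\hat k)-\alpha_1\lambda k-\alpha_2g+o_P(\sqrt n).
$$
The main term lies in $[-L,L]^p$ for a constant $L$. By (S7.3), $P^\perp q$ is within $o_P(\sqrt n)$ of $P^\perp V_{\hat E}$. The claim then forces $\|P^\perp q\|\le2\kappa\sqrt n$ w.h.p., for every $\kappa>0$. Hence $P^\perp q=o_P(\sqrt n)$.

The second relation in (S7.2) now reads
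$$\alpha_1\lambda k_T+\alpha_2g_T=o_P(\sqrt n).$$
By (F), the Gram matrix of $(k_T,g_T)/\sqrt p$ converges to $\mathbb E[1_{\bar v\ne0}(\bar k,\bar g)^T(\bar k,\bar g)]$. This limit is positive definite. Indeed, the event $\{\bar\beta=0,\bar v\ne0\}$ has positive probability, and on it $|\bar k|=1$ while $\bar g$ has a density. So $\alpha_1,\alpha_2\to0$ in probability, and $q=o_P(\sqrt n)$.

Since $|S\cup\hat E|\le(1-a/2)n$, Lemma S4.2(a) gives $\Delta=o_P(\sqrt n)$.

For $\Delta'$, exchange $(\beta,g,S)$ with $(v,k,T)$ and use the other two terms of (S7.1). The Gram matrix in Step 4 is then taken over $S$. It is nondegenerate because, on $\{\bar\beta\ne0,\bar v=0\}$, we have $|\bar g|=1$ while $\bar k$ has a density. None of the events used depends on the choice of optimal pair, so the bounds are uniform over these pairs. ∎
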